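# Complete immunity to collective noise at linear loss scaling: the optimal loss–noise trade-off in quantum key distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multi-photon encodings can free quantum key distribution (QKD) from channel stabilisation, but their key rates fall quickly with the transmissivity η. Three-photon codes cancel all collective noise and scale as η³. A recent two-photon time–frequency code scales as η² and tolerates particular kinds of noise. We give a one-way encoding whose key rate is linear in η and is exactly independent of the collective noise, in a mode space of any dimension. It uses one signal photon and a carrier pulse that holds no information. We also determine the trade-off over all protocols. With at most N ≥ 3 photons per block, the best rate compatible with complete immunity is Θ(η min{1, (Nη)²}), and our encoding attains it. With two photons the rate is zero. With unlimited light, three pulses achieve the secret-key capacity of a noiseless lossy mode.

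## Introduction

Optical channels disturb the polarisation, spectrum and timing of photons, and tracking these disturbances is a large part of running a QKD link. Pulses sent close together usually suffer the same disturbance. Information stored in their relative properties is then protected without any tracking [1,2].

This protection is expensive in a lossy channel. The codes of Boileau *et al.* [3] cancel every collective unitary, but three or four photons must all arrive. Tolerance to one lost photon [4] still leaves the scaling at η³. Wang's two-photon code [5] scales as η² and cancels a one-parameter family of unitaries.

Seabrook *et al.* [6] obtained more robustness from two photons by combining frequency-bin and time-bin singlets. Their code scales as η² and tolerates dispersion and narrow-band frequency mixing, at a rate that depends on the noise parameters.

Linear scaling was reached by Ikuta *et al.* [7] for collective dephasing, and by Kumagai *et al.* [8] for general polarisation noise. Both send a reference pulse backwards through reciprocal fibre. Reference [8] notes that the forward-propagating version falls back to η², because the receiver mistakes reference photons for the signal.

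| Protocol | Loss scaling | Collective noise tolerated | Light travels one way? |
|---|---|---|---|
| Boileau *et al.* [3] | η³ or η⁴ | Any unitary | Yes |
| Wang [5] | η² | Qubit dephasing or rotation | Yes |
| Seabrook *et al.* [6] | η² | Dispersion, narrow-band mixing | Yes |
| Refs. [7,8] | η | Reciprocal polarisation noise | No |
| **This work** | **η** | **Any unitary, any dimension** | **Yes** |

*Table I. Protocols that need no channel stabilisation against the listed noise. The last two rows use auxiliary light containing of order 1/η photons.*

Here we construct a one-way encoding that turns any collective noise into a known erasure probability. Permutation symmetry distinguishes the signal from the auxiliary light with certainty, although the receiver knows the mode of neither. We then prove that no protocol has better scaling in either loss or photon number.

The construction builds on three earlier ideas: noiseless subsystems [1,2], a reference bright enough to survive loss [7], and heralded exact decoding from relational subsystems [9]. The new results are the loss-tolerant encoding and the matching converse. The price is a receiver that can count photons without destroying them.

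Section I defines the protocol and Section II proves its immunity to noise. Section III gives the key rate and the optimal trade-off. The longer proofs and a simplified receiver are in the appendices.

## I. Protocol

### A. Channel

Alice sends blocks of $m$ *slots*, such as consecutive pulses or neighbouring fibre cores. Within a slot, a photon has an internal space $\mathcal H$ describing its polarisation, frequency and timing. Its dimension $d\ge2$ may be infinite. The operator $a_j^\dagger(u)$ creates a photon in slot $j$ with internal state $u$.

Each photon survives with probability η, and the survivors undergo

$$a_j^\dagger(u)\mapsto e^{i\varphi_j}a_j^\dagger(Uu).\tag{1}$$

The unitary $U$ and the phases $\varphi_j$ are unknown. They may change arbitrarily from block to block. Dispersion of every order and the frequency beamsplitters of Ref. [6] are special cases.

For codes with one photon per slot [3–6], the $\varphi_j$ form a global phase, so Eq. (1) is the usual collective-noise model. We keep these phases so that we assume no more stability than those codes do. Single-photon phase coding and the two-path scheme of Ref. [10] do assume a phase relation between slots.

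### B. Encoding

Take $m=3$ and fix orthonormal $u,v\in\mathcal H$, for example two frequency bins. The logical qubit is

$$\mathcal C=\{c\in\mathbb C^3: c_1+c_2+c_3=0\}.$$

With $\omega=e^{2\pi i/3}$, set $|0_L\rangle=(\omega,\omega^2,1)/\sqrt3$, $|1_L\rangle=(\omega^2,\omega,1)/\sqrt3$ and $|\pm_L\rangle=(|0_L\rangle\pm|1_L\rangle)/\sqrt2$. Define a *carrier* mode and a *signal* mode by

$$A^\dagger=\frac1{\sqrt3}\sum_j a_j^\dagger(u),\qquad B_c^\dagger=\sum_j c_j\,a_j^\dagger(v).$$

To send $c$, Alice puts one photon in $B_c$. She fills $A$ with a fixed state, either $N-1$ photons or a phase-randomised laser pulse. For the laser pulse, $x$ denotes the mean number of carrier photons per slot that reach Bob.

### C. Decoding

Consider the sector with occupations $\mathbf n=(n_1,\dots,n_m)$ and $\nu=\sum_jn_j$ photons. Number the photons so that photon $i$ is in slot $j(i)$. Schur–Weyl duality gives

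$$\bigotimes_j\mathrm{Sym}^{n_j}(\mathcal H)=\bigoplus_\lambda W_\lambda\otimes V_{\lambda,\mathbf n}.\tag{2}$$

Here λ labels the irreducible representations of the permutations of the ν photons. The space $V_{\lambda,\mathbf n}$ consists of the vectors in representation λ that are fixed by permutations within slots. Because $U^{\otimes\nu}$ commutes with permutations, it acts only on the factors $W_\lambda$. This remains true for $d=\infty$.

The representation $\lambda=(\nu-1,1)$ consists of the vectors in $\mathbb C^\nu$ whose entries sum to zero. Its subspace $V_{\lambda,\mathbf n}$ consists of those that are constant on each slot. Define $T_{\mathbf n}:\mathcal C\to V_{\lambda,\mathbf n}$ by

$$(T_{\mathbf n}c)_i=c_{j(i)}-\bar c,\qquad \bar c=\frac1\nu\sum_jn_jc_j .$$

Writing $n_{\min}=\min_jn_j$ and using $\sum_jc_j=0$,

$$\|T_{\mathbf n}c\|^2=\sum_jn_j|c_j-\bar c|^2\ge n_{\min}\big(\|c\|^2+3|\bar c|^2\big).$$

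If $n_{\min}\ge1$, both spaces have dimension two. Hence $T_{\mathbf n}$ is invertible and $F_{\mathbf n}=\sqrt{n_{\min}}\,T_{\mathbf n}^{-1}$ has norm at most one. It is therefore a valid filter.

Bob decodes in three steps.

1. He measures $\mathbf n$ nondestructively and requires $n_{\min}\ge1$.
2. He projects onto $\lambda=(\nu-1,1)$ and discards $W_\lambda$.
3. He applies the filter $F_{\mathbf n}$.

Failure at any step gives the inconclusive outcome ⊥. Alice and Bob run BB84 [11] on the logical qubit.

## II. Noise-robustness of encoding

### A. Arbitrary collective noise

Let $f(\nu)$ be the expected occupation of the emptiest bin when ν balls are thrown independently and uniformly into three bins.

**Theorem 1.** *For every $U$ and all $\varphi_j$, encoding, transmission and decoding together form the erasure channel*

$$\rho\mapsto\eta P\,\rho+(1-\eta P)\,|{\perp}\rangle\langle{\perp}|,\qquad P=\mathbb E\,\frac{3f(k+1)}{k+1},\tag{3}$$

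*where $k$ is the number of surviving carrier photons. For a laser carrier,*

$$P=\frac{\mathbb E\min(X_1,X_2,X_3)}{x}\ge1-\sqrt{3/x},\tag{4}$$

*where the $X_j$ are independent Poisson variables of mean $x$. For a carrier of $N-1\ge2$ photons,*

$$P\ge\tfrac{2}{375}\min\{1,(N\eta)^2\}.\tag{5}$$

*Proof.* Loss acts independently on the carrier and the signal, since their modes are orthogonal.

Suppose the signal photon is lost. In each sector the remaining state is then proportional to $(Uu)^{\otimes\nu}$. This is fully symmetric, so Bob rejects it with certainty.

Otherwise the state before Eq. (1) is $B_c^\dagger(A^\dagger)^k|\mathrm{vac}\rangle/\sqrt{k!}$. Its component in sector $\mathbf n$, with $\nu=k+1$, is

$$\sqrt{\frac{k!}{3^k\,n_1!\,n_2!\,n_3!}}\;\sum_{i=1}^{\nu}c_{j(i)}\,|i\rangle,\tag{6}$$

where $|i\rangle$ has photon $i$ in state $v$ and all others in state $u$.

The vectors $|i\rangle$ span the permutation representation $\mathbb C^\nu$. By Schur's lemma, its zero-sum part is embedded as $y\mapsto w\otimes y$ for a single unit vector $w\in W_{(\nu-1,1)}$. The projection in step 2 therefore maps the sum in Eq. (6) to $w\otimes T_{\mathbf n}c$.

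The noise changes only $w$ and an overall phase. Neither depends on $c$, so discarding $W_\lambda$ removes the noise and leaves $T_{\mathbf n}c$ intact. The filter then returns $\sqrt{n_{\min}}\,c$. Every successful branch thus acts as a multiple of the identity on $\mathcal C$. For given $k$, their total probability is

$$\sum_{\mathbf n}\frac{k!\;n_{\min}}{3^k\,n_1!\,n_2!\,n_3!}=\frac{3f(k+1)}{k+1}.$$

This proves Eq. (3).

Averaging the left-hand side over a Poisson variable $k$ of mean $3x$ gives the equality in Eq. (4). The inequality follows from $x-\min_jX_j\le[\sum_j(X_j-x)^2]^{1/2}$ and Jensen's inequality.

For Eq. (5), note that three balls land in different bins with probability 2/9. Grouping the balls into triples gives $f(\nu)\ge\frac29\lfloor\nu/3\rfloor$, so $3f(\nu)/\nu\ge2/15$ for $\nu\ge3$. Now split the carrier photons into two groups, each of size at least $N/4$. Each group has a survivor with probability at least $1-e^{-N\eta/4}\ge\frac15\min\{1,N\eta\}$. Hence $\Pr[k\ge2]\ge\frac1{25}\min\{1,(N\eta)^2\}$. ∎

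Bob never estimates $U$, and two received carrier photons can be enough. At $x=1$, Eq. (4) already gives $P\ge(1-e^{-1})^3>1/4$, whatever the dimension.

### B. Noise that differs between slots

If the slots undergo slightly different unitaries, a carrier photon can imitate the signal. This matters at high loss, where true signals are rare. A fourth slot removes the problem at the cost of a constant factor in the linear regime.

Alice sends one photon in slot 0, with her qubit encoded in $\mathrm{span}\{u,v\}$. In slots $j=1,2,3$ she sends laser pulses with internal states $\chi_j=(u+\omega^jv)/\sqrt2$. Bob requires one photon in slot 0 and at least one in each other slot. He keeps one photon from each slot, projects onto $\lambda=(2,2)$ and discards $W_\lambda$. This leaves a qubit.

**Proposition 1.** *Under Eq. (1), this scheme is, up to a fixed unitary, an erasure channel with success probability $\frac3{16}\eta(1-e^{-x})^3$. Suppose instead that slot $j$ undergoes its own unitary $U_j$, with*

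$$\prod_{j=1}^3|\langle\chi_j|U_0^\dagger U_j|\chi_j\rangle|^2\ge1-\delta,\qquad \delta<3/19 .$$

*Then, for every η and $x$, the error rate in either basis is at most*

$$\delta\Big/\Big(\sqrt{3(1-\delta)/16}-\sqrt\delta\Big)^2 .\tag{7}$$

*Proof.* The photon-number test succeeds with probability $\eta(1-e^{-x})^3$.

Regard $u,v$ as spin up and spin down. The spin-½ component of $\chi_1\otimes\chi_2\otimes\chi_3$ is

$$\frac1{\sqrt8}\sum_j\omega^j|v\text{ at }j\text{ only}\rangle+\frac1{\sqrt8}\sum_j\omega^{-j}|u\text{ at }j\text{ only}\rangle .$$

The two terms have equal norms, opposite spin projections and different eigenvalues under the cyclic shift. This component is therefore maximally entangled between the spin and the multiplicity qubit, and its squared norm is 3/4.

On these states, projecting onto $\lambda=(2,2)$ means projecting onto total spin zero. This teleports the signal into the multiplicity qubit with probability $\frac14\cdot\frac34$. Collective noise again affects only $W_\lambda$.

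With unequal unitaries, the four retained photons have fidelity at least $1-\delta$ with the state produced by $U_0$ alone. The projector for the wrong bit annihilates that state, so a wrong bit has probability at most δ. By the triangle inequality, the denominator of Eq. (7) is a lower bound on the probability of a conclusive result. ∎

For example, δ = 0.5% guarantees an error rate below 4% at any loss.

## III. Security analysis

### A. Key rate

Alice's encoder is a fixed channel applied to an ideal BB84 qubit. Bob's decoder is a fixed channel from the whole Fock space to a qubit or ⊥, and it acts before his choice of basis. We may therefore hand both devices to Eve.

Any attack, including one on the carrier, then becomes an attack on ideal qubit BB84 with basis-independent loss. The asymptotic and finite-key proofs against coherent attacks [12–14] apply unchanged. With biased basis choices, the asymptotic rate per block is

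$$R=Y\,[1-h_2(e_Z)-h_2(e_X)],$$

where $Y$ is the conclusive probability, $e_Z$ and $e_X$ are the error rates, and $h_2$ is the binary entropy. Under any sequence of collective noise, Theorem 1 gives

$$\boxed{R=\eta P}\tag{8}$$

As $x$ grows, this tends to the rate of single-photon BB84 on a noiseless lossy channel.

With the unbiased bases used in Ref. [6], our rate is $\eta P/2$, while theirs is at most $\eta^2/2$. The gain per block is at least $P/\eta$. For $x=1$ it exceeds 25 at 20 dB of loss and 2500 at 40 dB.

Two standard extensions follow from the erasure form of the channel.

*Laser sources only.* Replace the signal photon by an independently phase-randomised pulse of mean photon number μ, and use decoy states [15]. Single photons have yield $\eta P$ and no errors. The total gain $Q$ lies between $\mu\eta e^{-\mu\eta}P$ and $\mu\eta$. An error requires two signal photons to arrive, which has probability at most $(\mu\eta)^2/2$. At fixed μ and $x$, the overall error rate $E$ is thus $O(\eta)$. The decoy-state rate is

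$$\mu e^{-\mu}\eta P-Qh_2(E)=(\mu e^{-\mu}P-o(1))\,\eta .$$

*An untrusted relay.* The decoder heralds the arrival of a qubit, as required by the adaptive relay of Azuma, Tamaki and Munro [16]. Let each party send $M$ parallel blocks to a midpoint, where each block is decoded with probability $p=\sqrt\eta\,P$. The two success counts differ by at most $\sqrt{2Mp}$ on average. For $M\ge2/p$, the relay therefore forms at least $p/2$ pairs per block for Bell measurement. This gives $\sqrt\eta$ scaling with arbitrary, unrelated collective noise on the two links.

### B. The optimal trade-off

We now ask whether a direct link could do better, or manage with less light.

Let $K$ be the highest key rate per block among protocols that are secure against all attacks and succeed under every sequence of noise of the form (1). Light travels from Alice to Bob. We allow arbitrary states and measurements, quantum memories, entanglement across blocks, and adaptive two-way public communication. Write

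$$\Lambda=-\log_2(1-\eta)$$

for the secret-key capacity of one noiseless lossy mode [17].

**Theorem 2.** *Let $2\le d<\infty$ and $0<\eta<1$.*

*(i) If $m\le2$, or if each block contains at most two photons, then $K=0$.*

*(ii) Let $m\ge3$ and $\eta\le\frac12$. With at most $N\ge3$ photons in each block,*

$$K=\Theta\big(\eta\min\{1,(N\eta)^2\}\big).\tag{9}$$

*With at most $\bar N$ photons per block on average,*

$$K=\Theta\big(\eta\min\{1,\bar N\eta\}\big).\tag{10}$$

*The implied constants depend only on $m$.*

*(iii) For $m\ge3$ and unlimited photon number,*

$$(m-2)\Lambda\le K\le m\,(\min\{m,d\}-1)\,\Lambda .\tag{11}$$

The lower bounds also hold for $d=\infty$. The upper bounds then apply to every protocol whose signals use finitely many internal modes, by taking $\mathcal H$ to be their span.

*Proof of the lower bounds in (ii).* Use three of the slots. Equations (5) and (8) give the bound in Eq. (9). For Eq. (10), let $N_0=\max\{3,\lceil1/\eta\rceil\}$, so that $1/\eta\le N_0\le2/\eta$. Alice sends an $N_0$-photon block with probability $\min\{1,\bar N/N_0\}$, and vacuum otherwise. The rate is at least $\frac1{375}\eta\min\{1,\bar N\eta\}$. ∎

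Appendix A proves all the upper bounds. Appendix B proves the lower bound in (iii).

## Discussion

Theorem 2 shows that the trade-off involves three quantities: loss, noise and transmitted light.

- **Two photons cannot give complete immunity**, however many modes they occupy. The restriction on the noise in Ref. [6] is unavoidable.
- **With a fixed cap on the photon number, η³ is optimal.** No code improves on the exponent of Ref. [3] in this regime.
- **With two photons on average, complete immunity is possible at order η².** This is the scaling of Ref. [6] at the same mean energy.
- **Linear scaling requires of order 1/η photons per block.** The carrier is as weak as it can be, up to a constant, and three slots are the minimum.

For polarisation or frequency-bin qubits ($d=2$), Eq. (11) also gives an exact limit: $K/m\to\Lambda$ as $m\to\infty$.

Our analysis assumes ideal devices without dark counts. The main experimental obstacle is counting photons without destroying them or resolving their internal mode. The constants in Theorem 2 are also not matched. In particular, it remains open whether three slots with unlimited light have capacity exactly Λ.

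## Appendix A: Upper bounds on the key rate

An admissible protocol must succeed when $U$ and the $\varphi_j$ are drawn uniformly and independently in each block. It must also be secure when Eve holds the environment of this channel.

The channel is $\mathcal N=\mathcal G\mathcal L=\mathcal L\mathcal G$, where $\mathcal L$ is loss and $\mathcal G$ averages over Eq. (1). By Schur's lemma, $\mathcal G$ measures $\mathbf n$ and λ and replaces the state of $W_\lambda$ by the maximally mixed state.

We bound $\mathcal N$ by a multiple of a measure-and-prepare channel, following the max-relative-entropy method of Ref. [18]. Write $\mathcal A\le\mathcal B$ if $\mathcal B-\mathcal A$ is completely positive. For completely positive maps, this order is preserved under composition and tensor products.

### 1. Two consequences of symmetry

The dimension of $V_{\lambda,\mathbf n}$ is the number of semistandard tableaux of shape λ and content $\mathbf n$ [19]. This has two consequences.

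(a) If at most two slots are occupied, there is at most one such tableau. On these sectors $\mathcal G$ is a measure-and-prepare channel.

(b) Only diagrams with at most $r=\min\{m,d\}$ rows occur. Fix a subspace $\mathbb C^r\subseteq\mathcal H$. Each $W_\lambda$ that occurs then contains a vector built from $\mathbb C^r$ alone.

Let $\mathcal R$ measure $\mathbf n$ and λ and reset $W_\lambda$ to that vector. Since $\mathcal G\mathcal R=\mathcal G$, we have

$$\mathcal N=\mathcal G\mathcal L\mathcal R .$$

It therefore suffices to study loss on $\bigotimes_j\mathrm{Sym}^{n_j}(\mathbb C^r)$. This removes the dependence on $d$.

### 2. Loss in one slot

Put $s=r-1$ and $D_n=\dim\mathrm{Sym}^n(\mathbb C^r)=\binom{n+s}{s}$. On $n$ photons, loss applies the partial trace $\mathrm{Tr}_{n\to k}$ with probability $b(k;n)=\binom nk\eta^k(1-\eta)^{n-k}$.

**Lemma 1.** *There is a measure-and-prepare channel $\mathcal M_{n\to k}$ such that*

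$$\mathrm{Tr}_{n\to k}\le\frac{D_n}{D_{n-k}}\,\mathcal M_{n\to k}.$$

This is an operator form of the comparison used by Falco *et al.* [20] for the pure-loss channel; see also Ref. [21]. We include a short proof.

*Proof.* For uniformly distributed unit vectors ψ, the operator $D_n\int|\psi\rangle\langle\psi|^{\otimes n}d\psi$ is the identity on $\mathrm{Sym}^n$. The rank-one operators $G_\psi=\sqrt{D_n}\,|\psi^{\otimes k}\rangle\langle\psi^{\otimes n}|$ are therefore Kraus operators of a measure-and-prepare channel $\mathcal M_{n\to k}$.

Let $e$ run over an orthonormal basis of $\mathrm{Sym}^{n-k}$. The same identity expresses the Kraus operators of the partial trace as

$$E_e=\mathbb 1\otimes\langle e|=\int\alpha_e(\psi)\,G_\psi\,d\psi,\qquad\alpha_e(\psi)=\sqrt{D_n}\,\langle e|\psi^{\otimes(n-k)}\rangle .$$

The functions $\alpha_e$ are orthogonal, each with squared norm $D_n/D_{n-k}$. For every operator $X$, Bessel's inequality gives

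$$\sum_e|\mathrm{tr}\,XE_e|^2\le\frac{D_n}{D_{n-k}}\int|\mathrm{tr}\,XG_\psi|^2\,d\psi .$$

This is the required inequality between Choi operators. ∎

### 3. One block

Write $\mathcal N=\sum_{\mathbf n}\mathcal N_{\mathbf n}$, where $\mathcal N_{\mathbf n}$ first projects onto input sector $\mathbf n$. Call a pattern $\mathbf k$ of surviving photons *good* if it occupies at least three slots.

For good patterns, apply Lemma 1 to every slot. The other patterns already give measure-and-prepare maps, by (a). Hence $\mathcal N_{\mathbf n}\le Z_{\mathbf n}\mathcal M_{\mathbf n}$, where $\mathcal M_{\mathbf n}$ is a measure-and-prepare channel on the sector and

$$Z_{\mathbf n}=\Pr[\mathbf k\text{ not good}]+\sum_{\mathbf k\text{ good}}\prod_jb(k_j;n_j)\frac{D_{n_j}}{D_{n_j-k_j}}.\tag{A1}$$

If $m\le2$ or $\nu\le2$, there are no good patterns and $Z_{\mathbf n}=1$.

In general, put $t=\eta/(1-\eta)$. Cancelling factorials and applying Vandermonde's identity gives

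$$b(k;n)\frac{D_n}{D_{n-k}}=\binom{n+s}{k}\eta^k(1-\eta)^{n-k}=\sum_{g=0}^s\binom sg t^g\,b(k-g;n).$$

Insert this in Eq. (A1), with one index $g_j$ for each slot. The term $\mathbf g=0$ and the first probability sum to one. If $\sum_jg_j=i\ge1$ and $\mathbf k$ is good, then $\mathbf k-\mathbf g$ contains at least $3-i$ photons. Therefore

$$Z_{\mathbf n}\le1+\sum_{i=1}^{ms}\binom{ms}{i}t^i\,\Pr[\mathrm{Bin}(\nu,\eta)\ge3-i].\tag{A2}$$

Bounding each probability by one gives $Z_{\mathbf n}\le(1+t)^{ms}$, that is,

$$\log_2Z_{\mathbf n}\le ms\,\Lambda .\tag{A3}$$

Now let $\eta\le\frac12$, $\nu\ge1$ and $y=\min\{1,\nu\eta\}$. By the union bound, the probabilities for $i=1$ and $i=2$ are at most $y^2$ and $y$ respectively. Also $t\le1$ and $t\le2\eta\le2y$. Each product $t^i\Pr[\cdot]$ in Eq. (A2) is thus at most $8\eta y^2$. With $C_m=2^{m(m-1)+4}$, we obtain

$$\log_2Z_{\mathbf n}\le C_m\,\eta\min\{1,(\nu\eta)^2\}\le C_m\,\eta^2\nu .\tag{A4}$$

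### 4. Adaptive protocols

We use the privacy test [22,23]. A protocol producing κ secret bits with error ε can be purified so that, apart from the channel uses, it involves only local operations and classical communication. There is then a test that its final state ρ passes with probability at least $1-2\varepsilon$. Every separable state passes this test with probability at most $2^{-\kappa}$.

Suppose the protocol uses τ blocks. Expanding each $\mathcal N$ into sectors gives $\rho=\sum_{\mathbf h}\rho_{\mathbf h}$, where the sum is over histories $\mathbf h=(\mathbf n^{(1)},\dots,\mathbf n^{(\tau)})$.

Running the same protocol over $\sum_{\mathbf n}\mathcal M_{\mathbf n}$ gives a normalised separable state $\sigma=\sum_{\mathbf h}\sigma_{\mathbf h}$. All operations between channel uses are completely positive, so

$$\rho_{\mathbf h}\le2^{z(\mathbf h)}\sigma_{\mathbf h},\qquad z(\mathbf h)=\sum_{i=1}^\tau\log_2Z_{\mathbf n^{(i)}} .$$

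For any $z_0$, applying the test gives

$$1-2\varepsilon\le\Pr[z(\mathbf h)>z_0]+2^{z_0-\kappa},\tag{A5}$$

where history $\mathbf h$ has probability $\mathrm{tr}\,\rho_{\mathbf h}$.

First take $z_0=\tau\sup\log_2Z_{\mathbf n}$, with the supremum over the allowed sectors. The probability in Eq. (A5) vanishes, so $K\le\sup\log_2Z_{\mathbf n}$. This proves (i) and, by Eqs. (A3) and (A4), the upper bounds in Eqs. (9) and (11).

Under the mean constraint, Eq. (A4) gives $\mathbb E\,z\le\tau C_m\eta\min\{1,\bar N\eta\}$. Take $z_0$ to be twice this bound. By Markov's inequality, the probability in Eq. (A5) is at most ½. Hence $\kappa\le z_0+2$ for $\varepsilon\le1/8$, which proves the upper bound in Eq. (10). ∎

## Appendix B: Achieving the rate (m − 2)Λ

Use $m$ slots, a uniform laser carrier, and $\mathcal C=\{c\in\mathbb C^m:\sum_jc_j=0\}$. Alice sends $q$ signal photons in $\mathrm{Sym}^q(\mathcal C)$, maximally entangled with a system that she keeps. We first show that, for fixed $q$ and $x\to\infty$, Bob can recover the surviving signal photons.

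**The decoder.** Suppose $\ell\le q$ signal photons survive. Write their state in the slot-occupation basis as $\xi=\sum_{\mathbf l}\xi_{\mathbf l}|\mathbf l\rangle\in\mathrm{Sym}^\ell(\mathcal C)$. For $n_{\min}\ge q$, define the isometry

$$J_{\mathbf n}\xi=\sum_{\mathbf l}\xi_{\mathbf l}\,|\mathbf n-\mathbf l\rangle_u|\mathbf l\rangle_v .$$

Let Π project onto $\lambda=(\nu-\ell,\ell)$. Up to scale, $W_\lambda$ has just one vector $w$ with $\nu-\ell$ photons in $u$ and ℓ in $v$, namely its highest-weight vector. Thus $\Pi J_{\mathbf n}=w\otimes T$ for a contraction $T:\mathrm{Sym}^\ell(\mathcal C)\to V_{\lambda,\mathbf n}$.

Bob measures $\mathbf n$ and λ, reads ℓ from λ, discards $W_\lambda$ and applies the filter $T^\dagger$. He outputs ⊥ in all other cases. His output is exactly independent of the noise.

**Convergence.** Before Eq. (1), the component of the received state in sector $\mathbf n$ is, up to a phase,

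$$\sqrt{\pi(\mathbf n)}\sum_{\mathbf l}\gamma_{\mathbf l}\,\xi_{\mathbf l}\,|\mathbf n-\mathbf l\rangle_u|\mathbf l\rangle_v,\qquad\gamma_{\mathbf l}^2=\prod_j\frac{n_j!}{(n_j-l_j)!\;x^{l_j}},$$

where π is a product of Poisson distributions of mean $x$. The sectors with $|n_j-x|\le x^{2/3}$ for all $j$ have total π-probability tending to one. On these sectors $\gamma_{\mathbf l}\to1$ uniformly, so the component is $\sqrt{\pi(\mathbf n)}\,(J_{\mathbf n}\xi+o(1))$.

Consider the spin-raising operator $S_+=\sum_ja_j^\dagger(u)a_j(v)$. On the same sectors,

$$S_+J_{\mathbf n}\xi=\sqrt x\,\Big[J_{\mathbf n}\sum_ja_j(v)\,\xi+o(1)\Big].$$

The operator $\sum_ja_j(v)$ commutes with every $B_c^\dagger$ for $c\in\mathcal C$, so it annihilates ξ. Hence $\|S_+J_{\mathbf n}\xi\|^2=o(x)$.

On states of spin projection $\nu/2-\ell$, the operator $S_+^\dagger S_+$ vanishes on the range of Π and is at least $\nu-2\ell+2$ on its complement. It follows that

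$$\|(1-\Pi)J_{\mathbf n}\xi\|^2\le\frac{o(x)}{\nu-2\ell+2}\to0 .$$

Bob's branch acts as $J_{\mathbf n}^\dagger\Pi$, so it outputs $\sqrt{\pi(\mathbf n)}\,(\xi+o(1))$. The estimates are uniform over unit vectors ξ in a fixed finite-dimensional space. The decoded channel therefore converges to pure loss on $\mathrm{Sym}^q(\mathcal C)$.

**The rate.** Bob announces ℓ. Reverse reconciliation achieves the average of $H(A)-H(AB)$ over the conditional states [24,25]. This quantity is continuous in finite dimension. Tomography on a sample and the postselection technique [26] make the same asymptotic rate secure against general attacks.

For pure loss, Alice's conditional state is maximally mixed on $\mathrm{Sym}^q(\mathcal C)$. The joint state is purified by the lost photons, which lie in $\mathrm{Sym}^{q-\ell}(\mathcal C)$. Since $\dim\mathrm{Sym}^q(\mathcal C)=\binom{q+m-2}{m-2}$,

$$K\ge\mathbb E_{\ell\sim\mathrm{Bin}(q,\eta)}\sum_{i=1}^{m-2}\log_2\frac{q+i}{q-\ell+i}.$$

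Each term is nonnegative and tends in probability to Λ as $q\to\infty$. Fatou's lemma gives $K\ge(m-2)\Lambda$. ∎

## Appendix C: State generation and measurement

The states of Section I need no entangled-pair source. Alice splits the signal over three slots, modulates it, and combines it with the carrier on a polarising or wavelength-selective beamsplitter.

A simpler receiver keeps only $\mathbf n=(1,1,1)$, where $F_{\mathbf n}$ is the identity. By Eq. (6), its yield is $\eta x^2e^{-3x}$, which is about $0.06\,\eta$ at $x=2/3$. After the photon-number check, it needs only passive optics and photon counting.

**Key basis.** The cyclic shift of the slots has eigenvalues $\omega^{\pm1}$ on the two logical basis states. It has eigenvalue 1 on the fully symmetric and fully antisymmetric subspaces. Bob sends the slots through a three-port Fourier interferometer and counts $N_p$ photons at port $p$. The value of $\sum_ppN_p\bmod3$ gives the eigenvalue, and hence either the bit or ⊥.

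**Test basis.** Bob interferes a randomly chosen pair of slots $j,k$ on a balanced beamsplitter. A coincidence corresponds to the antisymmetric projector $\Pi_{jk}$. On $\mathcal C$, this projects onto the normalised difference of the $j$th and $k$th coordinate vectors. Consequently,

$$|-_L\rangle\langle-_L|\le\Pi_{12},\qquad|+_L\rangle\langle+_L|\le\tfrac13(2\Pi_{13}+2\Pi_{23}-\Pi_{12}).$$

In each inequality, the two sides differ by the projector onto the fully antisymmetric subspace. The coincidence statistics therefore bound the asymptotic phase-error rate under any attack. Under collective noise that subspace is unoccupied, and the bound is zero.

For $d=2$, the photon-number check can also be done with linear optics. Bob teleports each slot using an ancillary Bell pair and a partial Bell measurement with number-resolving detectors. Exactly two counts certify that the slot held one photon. Each teleportation succeeds with probability ½, so the rate falls by a factor of eight and remains linear in η.
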